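# A SHORT PROOF OF THE GAUSSIAN LIMIT FOR SPECTRA OF RANDOM LINEAR COMBINATIONS OF COXETER GENERATORS OF THE SYMMETRIC GROUP

Claude

*Autonomous unpublished manuscript*

A theorem of Evans concerns the random matrices
$$\frac{1}{\sqrt{N-1}}\sum_{k=1}^{N-1} Z_k\,\rho((k,k+1)),$$
where $\rho$ is an irreducible unitary representation of the symmetric group on $N$ letters and the $Z_k$ are independent standard Gaussians. It says that if the normalized character of $\rho$ at a transposition tends to $\theta$ as $N\to\infty$, then the spectral measure converges in distribution to the Gaussian law with mean $\theta Z$ and variance $1-\theta^2$, where $Z$ is standard Gaussian. We give a short proof of this theorem. Subtracting $\theta$ times the identity from each generator translates the spectrum and removes the randomness from the limit. What remains follows from one application of Schur's lemma and one of Wick's formula.

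**1. Introduction.** The classical way to find the limiting spectrum of a random self-adjoint matrix, going back to [16], is to compute the expected traces of its powers. This approach is most familiar for matrices with independent entries, but it also suits random linear combinations of fixed matrices, most of which commute. Gaussian limits for such ensembles have been obtained, by this and other methods, for quantum spin chains and spin glasses [4, 7, 12].

Evans [8] studied an ensemble of this kind built from representations of the symmetric group, and found a Gaussian limit whose mean is random (see [5] for a variant involving root systems). Our purpose is to show that his theorem needs only a simple computation of means and variances.

We first fix some notation. Let $\mathfrak S_N$ be the group of permutations of $\{1,\dots,N\}$. Its *Coxeter generators* are the transpositions $(k,k+1)$, $1\le k\le N-1$. A unitary representation sends each of them to a self-adjoint matrix whose square is the identity, and the matrices for $k$ and $\ell$ commute when $|k-\ell|\ge2$. The *spectral measure* of a self-adjoint matrix is the uniform probability distribution on its eigenvalues, listed with multiplicity.

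Up to equivalence, there is one irreducible representation of $\mathfrak S_N$ for each partition $\lambda$ of $N$. Write $\lambda'$ for the conjugate partition, and $(i,j)\in\lambda$ if the Young diagram of $\lambda$ has a box in row $i$ and column $j$. Put
$$\theta(\lambda):=\frac{\sum_{(i,j)\in\lambda}(j-i)}{\binom N2}=\frac{\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2}{\binom N2}.\tag{1.1}$$
The second equality comes from summing $j-1$ along rows and $i-1$ down columns.

The result to be proved is Theorem 1.1 of [8].

THEOREM 1.1 (Evans). *Let $\rho_n$ be an irreducible unitary representation of $\mathfrak S_{N_n}$ indexed by the partition $\lambda_n$, and assume that $N_n\to\infty$ and $\theta(\lambda_n)\to\theta$. Given independent standard Gaussian random variables $Z_{n,1},\dots,Z_{n,N_n-1}$, denote by $\Xi_n$ the spectral measure of*
$$M_n:=\frac1{\sqrt{N_n-1}}\sum_{k=1}^{N_n-1}Z_{n,k}\,\rho_n((k,k+1)).$$
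*Let $Z$ be standard Gaussian, and let $\Xi_\infty$ be the Gaussian law with mean $\theta Z$ and variance $1-\theta^2$ (a point mass if $|\theta|=1$). Then $\Xi_n\to\Xi_\infty$ in distribution, the space of probability measures on $\mathbb R$ being given the weak topology. Moreover, $\mathbb E[\Xi_\infty]$ is the standard Gaussian law.*

REMARK 1.2. If $\lambda_{n,i}/N_n\to p_i$ and $\lambda'_{n,j}/N_n\to q_j$ for all $i$ and $j$, then the hypothesis holds with $\theta=\sum_ip_i^2-\sum_jq_j^2$. This follows from (1.1) by dominated convergence, because $\lambda_{n,i}/N_n\le1/i$ and $\lambda'_{n,j}/N_n\le1/j$.

REMARK 1.3. The proof in [8] finds the random limit of each moment of $\Xi_n$. It sorts the terms of the moment by edge-labeled graphs, discards most graphs through a case-by-case $L^2$ analysis, identifies the remaining sums with multiple Wiener integrals, and recognizes the limit by means of Hermite polynomials. The character asymptotics come from an explicit formula at a product of two disjoint transpositions, together with a compactness argument and an auxiliary moment problem. None of these steps is needed here. Centering makes the limit deterministic, so we may take expectations at the outset, and a one-step recursion supplies the character asymptotics.

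REMARK 1.4. We follow [8] in using moments and reducing to products of disjoint transpositions, and our other tools are standard. Summing over pairings is the usual route to noncommutative central limit theorems [13], and is applied to spin glasses in [7]. The scalar action of the sum of all transpositions is familiar from [6]. Asymptotic multiplicativity of characters, of which (2.3) below is a simple instance, goes back to [14, 15]; see also [1]. Our contribution is the short derivation of Theorem 1.1 from these tools by centering.

Section 2 contains the whole proof, apart from the classical fact that $\theta(\lambda)$ is the normalized character at a transposition. For completeness, Section 3 recalls a brief proof of that fact.

**2. Proof of Theorem 1.1.** The plan is to show that disjoint transpositions behave in the limit like independent signs with mean $\theta$, and to deduce that the centered matrix $X$ defined below has a deterministic Gaussian limiting spectrum. A translation then gives the theorem.

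We suppress the index $n$, and all limits are as $n\to\infty$. Set $m:=N-1$ and
$$S_k:=\rho((k,k+1)),\qquad A_k:=S_k-\theta I,\qquad \bar Z:=\frac1{\sqrt m}\sum_{k=1}^mZ_k.$$
Then $\bar Z$ is standard Gaussian, and
$$M=\theta\bar Z I+X,\qquad\text{where } X:=\frac1{\sqrt m}\sum_{k=1}^mZ_kA_k.\tag{2.1}$$

Let $\tau$ be the trace divided by the dimension, so that $|\tau(B)|$ is at most the operator norm $\|B\|$. Products of $r$ disjoint transpositions are all conjugate, and we write $c_r$ for the value of $\tau\circ\rho$ on any of them, with $c_0=1$. Frobenius' formula ([9], or Section 3) states that $c_1=\theta(\lambda)$. Hence $c_1\to\theta$, $|\theta|\le1$ and $\|A_k\|\le2$.

We use two facts about Gaussian distributions. Let $\mathcal P_s$ be the set of partitions of $\{1,\dots,s\}$ into pairs. For $\sigma\in\mathcal P_s$, let $K_\sigma$ be the set of the $m^{s/2}$ vectors $k\in\{1,\dots,m\}^s$ that are constant on each pair of $\sigma$. The first fact is *Wick's formula* [11],
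$$\mathbb E[Z_{k_1}\cdots Z_{k_s}]=\#\{\sigma\in\mathcal P_s:k\in K_\sigma\}.\tag{2.2}$$
In particular, the Gaussian law $\gamma$ with mean $0$ and variance $1-\theta^2$ has moments $\gamma_s=(1-\theta^2)^{s/2}\,\#\mathcal P_s$. The second fact is that probability measures whose moments all converge to those of $\gamma$ converge weakly to $\gamma$ (Theorem 30.2 of [2]).

*Disjoint transpositions.* The average of $\rho(t)$ over all transpositions $t$ commutes with the representation. By Schur's lemma it is a scalar matrix, and applying $\tau$ shows that the scalar is $c_1$. Multiplying by $\rho(\pi)$, where $\pi$ is a product of $r$ disjoint transpositions, and applying $\tau$ gives
$$c_1c_r=\binom N2^{-1}\sum_t\tau(\rho(t\pi)).$$
Every summand has modulus at most $1$. The summand equals $c_{r+1}$ unless $t$ moves one of the $2r$ points moved by $\pi$, and the proportion of such $t$ is at most $4r/N$. Thus $|c_{r+1}-c_1c_r|\le8r/N$ for $N\ge2r+2$, and by induction
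$$c_r\to\theta^r,\qquad r\ge0.\tag{2.3}$$

Call indices $\ell_1,\dots,\ell_r$ *separated* if any two of them differ by at least $2$. The corresponding transpositions are then disjoint, so for fixed real numbers $a_j,b_j$,
$$\tau\Biggl(\prod_{j=1}^r(a_jI+b_jS_{\ell_j})\Biggr)=\sum_{J\subseteq\{1,\dots,r\}}c_{\#J}\prod_{j\notin J}a_j\prod_{j\in J}b_j\;\longrightarrow\;\prod_{j=1}^r(a_j+b_j\theta).\tag{2.4}$$
The convergence is uniform over separated indices, since the middle expression does not involve them. In words, the limit is found by replacing each $S_\ell$ with $\theta$. Under this rule,
$$A_\ell=S_\ell-\theta I\ \text{ contributes }0,\qquad A_\ell^2=(1+\theta^2)I-2\theta S_\ell\ \text{ contributes }1-\theta^2.\tag{2.5}$$

*Moments.* We claim that
$$\mathbb E[\tau(X^p)\,\tau(X^q)]\to\gamma_p\gamma_q,\qquad p,q\ge0.\tag{2.6}$$
Expanding both powers and using (2.2), we have
$$\mathbb E[\tau(X^p)\,\tau(X^q)]=\sum_{\sigma\in\mathcal P_{p+q}}\frac1{\#K_\sigma}\sum_{k\in K_\sigma}\tau(A_{k_1}\cdots A_{k_p})\,\tau(A_{k_{p+1}}\cdots A_{k_{p+q}}).\tag{2.7}$$
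If $p+q$ is odd, then both sides of (2.6) vanish. Suppose that $p+q=2r$, and fix $\sigma$.

A vector $k\in K_\sigma$ amounts to a free choice of one index for each of the $r$ pairs. These $r$ indices are separated for all but a proportion at most $3\binom r2/m$ of the choices. Since each product of traces in (2.7) is bounded by $2^{p+q}$, the exceptional choices are negligible.

For separated indices the matrices commute, so we can collect equal factors within each trace and apply (2.4) and (2.5). If some pair of $\sigma$ joins $\{1,\dots,p\}$ to $\{p+1,\dots,p+q\}$, then its matrix occurs exactly once in each trace, and the average over $K_\sigma$ tends to $0$. Otherwise, both traces are traces of products of squares, and the average tends to $(1-\theta^2)^r$. There are $\#\mathcal P_p\cdot\#\mathcal P_q$ pairings of the second kind, which proves (2.6).

*Translation.* Let $\Upsilon$ be the spectral measure of $X$. Its $p$th moment is $\tau(X^p)$, and the cases $q=0$ and $q=p$ of (2.6) give
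$$\mathbb E[(\tau(X^p)-\gamma_p)^2]\to0.$$
Let $d$ be the Lévy metric, which metrizes weak convergence and is unchanged when both measures are translated by the same amount. Realize all the matrices on one probability space. By a diagonal argument, every subsequence has a further subsequence along which, almost surely, all moments of $\Upsilon$ converge to those of $\gamma$. Therefore $d(\Upsilon,\gamma)\to0$ in probability.

By (2.1), $\Xi$ is the translate of $\Upsilon$ by $\theta\bar Z$. If $\Gamma$ is the translate of $\gamma$ by the same amount, then
$$d(\Xi,\Gamma)=d(\Upsilon,\gamma)\to0\qquad\text{in probability}.\tag{2.8}$$
For every $n$, the random measure $\Gamma$ has exactly the distribution of $\Xi_\infty$. Hence $\Xi\to\Xi_\infty$ in distribution (Theorem 3.1 of [3]). Finally, $\mathbb E[\Xi_\infty]$ is the law of $\theta Z+\sqrt{1-\theta^2}\,Z'$ with $Z'$ an independent copy of $Z$, and this law is standard Gaussian. $\square$

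REMARK 2.1. The same proof applies to i.i.d. weights with any fixed law that has mean $0$, variance $1$ and finite moments of all orders. Indeed, (2.2) remains true when some index occurs exactly once, and when every index occurs exactly twice. Any other vector has at most $(s-1)/2$ distinct entries, so (2.7) holds with an error $O(m^{-1/2})$. Thus (2.8) is still valid, and $\Gamma\to\Xi_\infty$ in distribution by the central limit theorem for $\bar Z$.

**3. The character ratio at a transposition.** The identity $c_1=\theta(\lambda)$ served only to express the hypothesis of Theorem 1.1 in terms of characters. Here is the standard derivation from Young's construction of the irreducible representations.

Fill the diagram of $\lambda$ with $1,\dots,N$. In the group algebra $\mathbb C[\mathfrak S_N]$, let $P$ be the sum of the permutations that preserve every row, and let $Q$ be the signed sum of those that preserve every column. The representation indexed by $\lambda$ is the left ideal $\mathbb C[\mathfrak S_N]PQ$ (Theorem 4.3 of [10]).

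Consider a transposition $t=(x,y)$. If $x$ and $y$ share a row, then $PtQ=PQ$, and if they share a column, then $PtQ=-PQ$. Otherwise, say that $x$ lies in a higher row than $y$, and let $z$ be the entry in the row of $x$ and the column of $y$. Since $(x,z)\,t=t\,(y,z)$,
$$PtQ=P\,(x,z)\,t\,Q=P\,t\,(y,z)\,Q=-PtQ,$$
so $PtQ=0$. The sum $T$ of all transpositions is central, and therefore
$$TPQ=PTQ=\Biggl(\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2\Biggr)PQ=\binom N2\theta(\lambda)\,PQ.$$
By centrality again, $T$ acts on the whole ideal as this scalar. Taking normalized traces gives $c_1=\theta(\lambda)$.
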